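\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\scal}[2]{\langle #1\mid #2\rangle}
\newcommand{\bs}{\boldsymbol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\sffamily A short proof that the cycles of periodic projections\\
have no variational characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Baillon, Combettes, and Cominetti showed that, in a Hilbert space of
dimension at least two, no functional has as its constrained minimizers
the cycles of periodic projections onto $m\geq3$ closed convex sets.
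We prove this theorem in a few lines, using only the two endpoints of a
segment and the segment itself. The argument involves no limit and
covers dimension one as well. For $m=3$ it tests the functional on six
families of sets, and we show that five would not suffice.
\end{abstract}

\section{Introduction}

Let $\HH$ be a real Hilbert space, with scalar product
$\scal{\cdot}{\cdot}$ and norm $\|\cdot\|$. Given nonempty closed
convex sets $C_1,\ldots,C_m$ in $\HH$, we write $P_i$ for the projection
onto $C_i$, and we read the index $i$ modulo $m$. Starting from
$x_0\in\HH$, the method of periodic projections repeats the sweep
\begin{equation}
\label{e:sweep}
(\forall n\in\NN)\quad x_{n+1}=P_1P_2\cdots P_mx_n.
\end{equation}
For closed vector subspaces, the iterates converge in norm to the point
of the intersection nearest to $x_0$; this is due to von Neumann
\cite{Neum} for $m=2$ and to Halperin \cite{Halp} in general. Arbitrary
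convex sets need not meet. Gubin, Polyak, and Raik \cite{Gubi} proved
that, as soon as one of them is bounded, the $m$ points visited during
a sweep converge weakly to a cycle, in the following sense.

\begin{definition}
A \emph{cycle} of the ordered family $(C_1,\ldots,C_m)$ is a tuple
$(y_1,\ldots,y_m)\in\HH^m$ such that $y_i=P_iy_{i+1}$ for every $i$.
The cycles form a set denoted by $\cyc(C_1,\ldots,C_m)$.
\end{definition}

The cycles of two sets are exactly the minimizers of $\|y_1-y_2\|$ over
$C_1\times C_2$ \cite{Chen}. It is natural to look for a counterpart of
this fact for more sets.

\begin{question}
\label{q:1}
For $m\geq3$, can one choose $\Phi\colon\HH^m\to\RR$ so that the
identity
\begin{equation}
\label{e:var}
\cyc(C_1,\ldots,C_m)=
\operatorname*{Argmin}_{y_1\in C_1,\ldots,\,y_m\in C_m}
\Phi(y_1,\ldots,y_m)
\end{equation}
holds for all nonempty closed convex sets $C_1,\ldots,C_m\subset\HH$?
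\end{question}

Baillon, Combettes, and Cominetti \cite[Theorem~2.3]{Bail} proved that
one cannot if $\dim\HH\geq2$. They first show, by a limit of polygonal
spirals in a plane, that certain partial functions of $\Phi$ increase
with the norm. They then use the countability of the jumps of a
monotone function to find a sphere on which two of these functions are
constant, and they finish with a circular chain of inequalities. Later
accounts such as \cite{Alwa,Cens,Comi} quote the result from
\cite{Bail}, and we know of no other proof.

The proof given here produces a circular chain directly, and needs
neither the spirals nor the spheres. Its ingredients have precedents in
game theory. Brice\~no-Arias and Combettes \cite{Bric} described cycles
as the Nash equilibria of a game in which player $i$ tries to be close
to player $i+1$, and inferred from \cite{Bail} that this is not a
potential game. That a closed path of improving moves excludes a
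potential is a basic observation of Monderer and Shapley \cite{Mond}.
That such a path exists when three or more players on a directed ring
copy their neighbors is also known; see Apt and Simon
\cite[Theorem~10]{Apt1} and Apt, Simon, and Wojtczak
\cite[Section~4]{Apt2}. What we add is the observation that
\eqref{e:var}, applied to singletons and a segment, forces $\Phi$ to
decrease at each copying move, so that this path settles
Question~\ref{q:1}.

Section~\ref{sec:2} contains the whole proof and relies on no outside
result. Section~\ref{sec:3} is a complement, which shows that for $m=3$
the proof uses as few families of sets as possible.

\section{A short negative answer to Question~\ref{q:1}}
\label{sec:2}

We write $[a,b]$ for the closed segment joining two points $a$ and $b$
of $\HH$.

\begin{theorem}
\label{t:main}
Let $\HH\neq\{0\}$ and let $m\geq3$. Then no function
$\Phi\colon\HH^m\to\RR$ satisfies \eqref{e:var} for all nonempty closed
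convex sets $C_1,\ldots,C_m\subset\HH$.
\end{theorem}

\begin{proof}
Assume that $\Phi$ is such a function. Then, for every
$\bs y\in\HH^m$ and every $i$,
\begin{equation}
\label{e:copy}
\text{if $y_i\neq y_{i+1}$, replacing $y_i$ by $y_{i+1}$ strictly
decreases $\Phi$.}
\end{equation}
Indeed, take $C_i=[y_i,y_{i+1}]$ and $C_j=\{y_j\}$ for $j\neq i$. Since
$P_iy_{i+1}=y_{i+1}$, the modified tuple is the only cycle of this
family. It is thus the only minimizer of $\Phi$ over
$C_1\times\cdots\times C_m$, a set which also contains $\bs y$.

Now fix $u\in\HH\smallsetminus\{0\}$, and let $\bs e_i\in\HH^m$ have
$u$ in position $i$ and $0$ elsewhere. Apply \eqref{e:copy} to
$\bs e_{i+1}$ in position $i$, and then to $\bs e_i+\bs e_{i+1}$ in
position $i+1$, where the next entry is $0$ because $m\geq3$. This
gives
\begin{equation}
\label{e:chain}
\Phi(\bs e_{i+1})>\Phi(\bs e_i+\bs e_{i+1})>\Phi(\bs e_i)
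\end{equation}
for every $i$ modulo $m$. Hence
$\Phi(\bs e_1)<\Phi(\bs e_2)<\cdots<\Phi(\bs e_m)<\Phi(\bs e_1)$,
which is absurd.
\end{proof}

\begin{remark}
\label{r:six}
For $m=3$, the families in the proof are the six orderings of the sets
$\{0\}$, $\{u\}$, and $[0,u]$, and the contradiction reads
\begin{align*}
\Phi(u,0,0)&>\Phi(u,0,u)>\Phi(0,0,u)>\Phi(0,u,u)\\
&>\Phi(0,u,0)>\Phi(u,u,0)>\Phi(u,0,0).
\end{align*}
\end{remark}

\begin{remark}
Theorem~\ref{t:main} contains \cite[Theorem~2.3]{Bail} and adds the
case $\dim\HH=1$. Both of its hypotheses are needed: every $\Phi$ works
if $\HH=\{0\}$, and $\|y_1-y_2\|$ works if $m=2$. The same proof also
yields the following.
\begin{enumerate}
\item
The theorem remains true if $\Phi$ takes its values in any totally
ordered set, such as $[-\infty,+\infty]$ or $\RR^p$ with the
lexicographic order.
\item
It remains true if \eqref{e:var} is required only of compact convex
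sets, or only of closed affine subspaces. In the latter case, take
$C_i=\HH$ instead of the segment.
\end{enumerate}
\end{remark}

\section{A related lower bound}
\label{sec:3}

The six families of Remark~\ref{r:six} cannot be replaced by five or
fewer families that possess cycles. The computation behind this fact is
akin to Asplund's study of the order of cyclic monotonicity of
rotations \cite{Aspl}.

\begin{proposition}
For $1\leq k\leq5$, let $(C_1^k,C_2^k,C_3^k)$ be a family of nonempty
closed convex subsets of $\HH$ that has a cycle. Then some function
$\Phi\colon\HH^3\to\RR$ satisfies \eqref{e:var} for all five families.
\end{proposition}

\begin{proof}
Set $\bs C^k=C_1^k\times C_2^k\times C_3^k$ and
$\bs Z^k=\cyc(C_1^k,C_2^k,C_3^k)\subset\bs C^k$. By the projection
theorem, a point $\bs y\in\bs C^k$ belongs to $\bs Z^k$ if and only if
\begin{equation}
\label{e:vi}
(\forall\bs x\in\bs C^k)(\forall i)\quad
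\scal{y_{i+1}-y_i}{x_i-y_i}\leq0.
\end{equation}
Define a directed graph on $\{1,\ldots,5\}$ by writing $k\to l$ when
$\bs Z^l\cap\bs C^k\neq\varnothing$. We claim that
\begin{equation}
\label{e:claim}
\text{if $k$ can be reached from $l$, then }
\bs Z^l\cap\bs C^k\subset\bs Z^k.
\end{equation}
We may suppose that $k\neq l$. Let $\bs y\in\bs Z^l\cap\bs C^k$. There
is a circuit $k_1\to k_2\to\cdots\to k_n\to k_1$ with $k_1=k$, $k_2=l$,
and $2\leq n\leq5$. Reading $j$ modulo $n$, pick
$\bs y^j\in\bs Z^{k_j}\cap\bs C^{k_{j-1}}$, with $\bs y^2=\bs y$. Then
\eqref{e:vi} gives
\begin{equation}
\label{e:t}
t_i^j:=\scal{y_{i+1}^j-y_i^j}{y_i^{j+1}-y_i^j}\leq0.
\end{equation}
Put $\alpha_p=\pi p/3$ and $\beta_q=\pi q/n$. In the complexification
of $\HH$, take the discrete Fourier expansion
\[
y_i^j=\sum_{p=0}^{2}\sum_{q=0}^{n-1}
\exp\big(2\sqrt{-1}\,(i\alpha_p+j\beta_q)\big)\,c_{p,q}.
\]
Parseval's identity yields
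\[
\sum_{i=1}^3\sum_{j=1}^n t_i^j
=12n\sum_{p=1}^{2}\sum_{q=1}^{n-1}
\sin\alpha_p\,\sin\beta_q\,\cos(\alpha_p-\beta_q)\,\|c_{p,q}\|^2.
\]
All the weights on the right are positive, because
$|\alpha_p-\beta_q|\leq2\pi/3-\pi/n<\pi/2$. In view of \eqref{e:t},
every $t_i^j$ is therefore $0$, and $c_{p,q}=0$ whenever $pq\neq0$. The
latter fact shows that $y_{i+1}^j-y_i^j$ does not depend on $j$. Thus,
for every $\bs x\in\bs C^k$ and every $i$,
\[
\scal{y^2_{i+1}-y^2_i}{x_i-y^2_i}
=\scal{y^1_{i+1}-y^1_i}{x_i-y^1_i}-t_i^1\leq0.
\]
So $\bs y=\bs y^2\in\bs Z^k$, which proves \eqref{e:claim}.

Let $r(k)$ be the number of vertices, $k$ included, from which $k$ can
be reached. If $\bs Z^k$ meets $\bs Z^l$, then $k\to l\to k$ and
$r(k)=r(l)$. We may therefore set $\Phi=r(k)$ on $\bs Z^k$ for each
$k$, and $\Phi=6$ elsewhere. Let
$\bs y\in\bs C^k\smallsetminus\bs Z^k$. If $\bs y$ lies in no
$\bs Z^l$, then $\Phi(\bs y)=6>r(k)$. If $\bs y\in\bs Z^l$, then
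$k\to l$ while, by \eqref{e:claim}, $k$ cannot be reached from $l$;
hence $\Phi(\bs y)=r(l)>r(k)$. Since $\bs Z^k\neq\varnothing$, it is
the set of minimizers of $\Phi$ over $\bs C^k$.
\end{proof}

\end{document}
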